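# Spectral fluctuations of extended vibrations in glasses: a lower bound beyond perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved, for harmonic solids with independent random force constants, that the level number variance of extended modes is at least a constant times the sample volume divided by the volume covered by a wave packet. The structure is arbitrary and the disorder need not be weak. For windows narrower than the scattering rate this gives $\Sigma_2\ge c\,(N/N_T)^{3/2}$ in three dimensions. The Altshuler-Shklovskii law is thus a floor for strongly scattered modes too, and the scaling $\Sigma_2\sim N/N_T$ is excluded. Together with recently announced diffusion estimates, the bound holds for arbitrarily narrow windows in a lattice at fixed disorder.

---

Most vibrations of a glass are scattered too strongly for perturbation theory, and their long-range spectral statistics has been studied mainly by computer. For amorphous Si$_{0.9}$Ge$_{0.1}$, Fabian [1] found that the variance $\Sigma_2$ of the number of levels in a window holding $N$ levels on average grows as $N^{3/2}$ for phonon-like modes, but only as $N$ for strongly scattered ones. He suggested that the linear law is general, and speculated that the exponent is set by the way a wave packet fills space. This Letter proves an inequality between $\Sigma_2$ and the volume filled by a wave packet, without any expansion in the disorder. It confirms the speculation as a lower bound, and it shows that strong scattering cannot push $\Sigma_2$ below a fixed multiple of the "3/2" law.

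The modes of a glass fall into three classes [2]. Propagons, at low frequencies, have a wave vector and a mean free path. Diffusons, above the Ioffe-Regel limit, have neither, but they are extended and carry energy with a finite diffusivity $D$ [3]. Locons, at the top of the spectrum, are localized. In a sample of side $L$ with $\nu$ levels per unit spectral interval, the Thouless number is $N_T=\nu D/L^2$. The theorem below treats the first two classes alike.

Random matrix theory gives $\Sigma_2\sim\ln N$ [4]. For $N\gg N_T$, Altshuler and Shklovskii [5] obtained by perturbation theory
$$
\Sigma_2\approx0.0076\,(N/N_T)^{3/2},\tag{1}
$$
and explained it by counting independent regions of the size of a wave packet. The connection with the return probability was developed semiclassically in Ref. [6], and beyond perturbation theory, with a factorization of averages, in Ref. [7]. The ballistic regime was studied in Ref. [8]. The closest rigorous work is that of Erdős and Knowles [9]. They proved the smoothed form of Eq. (1) for random band matrices of diverging band width, in windows wider than an inverse power of that width. For random Schrödinger operators at fixed disorder there are results on fixed test functions, fixed energies, and localized states [10]. I know of no earlier bound of the order of Eq. (1) for shrinking windows at fixed disorder.

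I consider finite real symmetric dynamical matrices
$$
H=H_0+\sum_{a=1}^n v_a\,\phi_a\phi_a^T,\qquad \sum_a\phi_a\phi_a^T\le1,\tag{2}
$$
with eigenvalues $\lambda_j=\omega_j^2$. The second condition fixes the units. Element $a$ has a position $x_a$, a real vector $\phi_a\ne0$, and a stiffness $v_a$. The $v_a$ are independent, and each lies in an interval of length $W$. The structure $(H_0,\phi_a,x_a)$ is arbitrary. It may be frozen, or random and independent of the $v_a$.

Equation (2) includes vector spring and Keating networks with any masses, since each stretching or bending energy is the square of one linear form in the displacements. It includes scalar models with random masses and force-constant matrix $K$, with $v_a=1/m_a$ and $\phi_a=K^{1/2}e_a$. It also includes random pinning springs, $\phi_a=e_a$.

Fix a spectral position $E$ and a resolution $\eta>0$. Put $z_0=E+i\eta$, $G=(H-z)^{-1}$, and $g_{ab}=\phi_a^TG\phi_b=g_{ba}$. The quantity $|g_{ab}(z_0)|^2$ is the intensity at $b$ of a wave emitted at $a$ and damped at the rate $\eta$. With brackets denoting the ensemble average, define $S$, $\rho$, and $\Gamma$ by
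$$
S=\sum_{a,b}\langle|g_{ab}(z_0)|^2\rangle=\frac{n\rho}{\eta},\qquad \Gamma=W^2\rho .
$$
For pinning springs on all sites, $\rho/\pi$ is the density of states per site. The quantity $\Gamma$ sets the scale of the scattering rate.

The constants will depend on one number $\kappa\ge1$, for which
$$
\langle|v_a-t|\rangle\ge W/\kappa\ \text{ for all $a$ and real $t$},\qquad W\rho\le\kappa,\tag{3}
$$
$$
\Big\langle\sum_j|\lambda_j-E-iy|^{-2}\Big\rangle\le\kappa n\rho/y\ \text{ for all } y\ge\eta,\tag{4}
$$
$$
\sum_a\langle|g_{aa}(z_0)|^2\rangle\le\kappa n\rho^2.\tag{5}
$$
Condition (3) allows binary distributions and strong disorder, $W\rho\sim1$. Condition (4) says that the smoothed density of states near $E$ does not greatly exceed $\rho$. Condition (5) is the usual criterion for extended modes [11], and it fails for locons as $\eta\to0$. No wave vector or mean free path is assumed.

To measure the size of a wave packet, choose any set $\mathcal P$ of ordered pairs that carries half of the intensity, and define $n_*$ by
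$$
\Big\langle\sum_{(a,b)\in\mathcal P}|g_{ab}(z_0)|^2\Big\rangle\ge S/2,\qquad \langle|\mathcal P|\rangle=nn_*.
$$
The set may depend on the sample and need not be compact in space. Thus $n_*$ is the number of elements covered by a packet.

Let $\mathcal N(E')$ count the eigenvalues in the sharp window $[E',E'+\Delta]$. As in numerical work, I average its variance over the position of the window, here with a normalized squared Lorentzian:
$$
\Sigma_2=\frac{2\eta^3}{\pi}\int\frac{\operatorname{Var}\mathcal N(E')}{|E'-z_0|^4}\,dE'.\tag{6}
$$

**Theorem.** *There are $c_1,c_2>0$, depending only on $\kappa$, such that if (3)–(5) hold, $\rho\eta\le1/(4\kappa)$, and $\Delta=c_1\eta$, then*
$$
\Sigma_2\ \ge\ c_2\,\min\Big(1,\frac{\Gamma^2}{\eta^2}\Big)\,\frac{n}{n_*}.\tag{7}
$$

To compare with Eq. (1), define the packet radius $r$ and the diffusivity by
$$
r^2=S^{-1}\sum_{a,b}\langle|x_a-x_b|^2|g_{ab}(z_0)|^2\rangle,\qquad D=\eta r^2/3 .
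$$
For on-site elements, the identity $[x,G]=-G[x,H]G$ turns $D$ into the Kubo-Greenwood expression of Ref. [3], with Lorentzian broadening and in the variable $\omega^2$. The ratio $N/N_T=\Delta L^2/D$ is the same in $\omega^2$ and in $\omega$.

By Chebyshev's inequality, the pairs within distance $\sqrt2\,r$ carry half of the intensity. Suppose that the local density of elements is at most a fixed multiple of $n/L^3$, and that $r$ exceeds their spacing. Then $n_*\le Cn(r/L)^3$, and Eq. (7) gives
$$
\Sigma_2\ \ge\ c\,(N/N_T)^{3/2}\qquad(\eta\le\Gamma).\tag{8}
$$
The constant is independent of $L$ and $\eta$, and the disorder enters it only through $\kappa$. In $d$ dimensions the exponent is $d/2$.

The proof views the ensemble as a dilute alloy on a host that is itself fully disordered. Pairs of substituted elements contribute orthogonally to the variance. The contribution of a pair is fixed by the exact Green function of the host, and it survives the other substitutions. Variance bounds by projection go back to Refs. [12,13], and the partial resampling is that of noise-stability theory [14]. Below, $c$ and $C$ are positive constants depending only on $\kappa$, and
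$$
A=W^2S=n\Gamma/\eta .
$$

*First, replace the count by an analytic function.* For $\operatorname{Im}z>0$ let $F(z)=\sum_j\ln(\lambda_j-z)$, with the principal branch, and
$$
Y(z)=F'''(z+\Delta)-F'''(z)=-6\int\frac{\mathcal N(E')}{(E'-z)^4}\,dE'.
$$
If $z=E+iy$ with $y\ge\eta$, then $|E'-z|\ge|E'-z_0|$. The Cauchy-Schwarz inequality gives
$$
\operatorname{Var}Y(z)\equiv\langle|Y-\langle Y\rangle|^2\rangle\le9\pi^2\eta^{-6}\,\Sigma_2.\tag{9}
$$

*Second, project on pairs.* On the same structure, draw two independent sets of stiffnesses $v^0$ and $v^1$, and put $\delta_a=v_a^1-v_a^0$. Draw independent $\sigma_a\in\{0,1\}$, equal to 1 with probability $p\le1/2$. The sample $v^\sigma$, with entries $v_a^{\sigma_a}$, has the original distribution. I call $v^0$ the host.

For $a\ne b$, a superscript $ij$ means that $\sigma_a=i$ and $\sigma_b=j$ are imposed. Define
$$
w_{ab}(z,\sigma)=F^{11}-F^{10}-F^{01}+F^{00},
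$$
and let $\hat w_{ab}(z)$ be its average over $\sigma$.

The functions $(\sigma_a-p)(\sigma_b-p)$, $a<b$, have mean zero, are orthogonal, and have squared norm $p^2(1-p)^2$. The coefficient of $F$ along such a function is $\hat w_{ab}$. Apply Bessel's inequality to $Y$ with everything but $\sigma$ fixed, and then average:
$$
\operatorname{Var}Y(z)\ge\frac{p^2}{8}\Big\langle\sum_{a\ne b}|\hat w_{ab}'''(z+\Delta)-\hat w_{ab}'''(z)|^2\Big\rangle .
$$
Take $\mathcal P$ to be that of the host. Below I choose a set $\mathcal R\subset\mathcal P$ of pairs with $a\ne b$, which depends on neither $\sigma$ nor $z$. Write $\|f\|=\langle\sum_{\mathcal R}|f_{ab}|\rangle$. By Cauchy-Schwarz,
$$
\operatorname{Var}Y(z)\ge\frac{p^2}{8nn_*}\,\|\hat w'''(z+\Delta)-\hat w'''(z)\|^2.\tag{10}
$$

*Third, evaluate $w$ exactly.* For $Z=\det(H-z)$, the rank-one formulas read
$$
\frac{Z^{10}}{Z^{00}}=1+\delta_ag^{00}_{aa},\qquad g^{10}_{ab}=\frac{g^{00}_{ab}}{1+\delta_ag^{00}_{aa}},\qquad g^{10}_{bb}=g^{00}_{bb}-\delta_ag^{00}_{ab}g^{10}_{ab},\tag{11}
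$$
and similarly for the other single changes. In particular, $Z^{ij}g^{ij}_{ab}$ does not depend on $ij$.

Since $\operatorname{Im}g_{bb}>0$, the number $1+\delta_bg_{bb}$ never meets the negative real axis. Continuation from $z=i\infty$ therefore gives, with principal logarithms,
$$
w_{ab}=\ln(1+\delta_bg^{10}_{bb})-\ln(1+\delta_bg^{00}_{bb}).\tag{12}
$$
The two arguments lie in the same half-plane, upper or lower according to the sign of $\delta_b$. Hence $|\operatorname{Im}w_{ab}|<\pi$. From Eqs. (11) and (12),
$$
e^{w_{ab}}-1=-\delta_a\delta_b\,g^{01}_{ab}g^{10}_{ab},\qquad e^{-w_{ab}}-1=\delta_a\delta_b\,g^{00}_{ab}g^{11}_{ab}.\tag{13}
$$

I also need an elementary inequality. For complex $u$,
$$
|e^u-1|\,|e^{-u}-1|=4\sinh^2(\operatorname{Re}u/2)+4\sin^2(\operatorname{Im}u/2).
$$
For $0<\theta\le\pi$ it follows that
$$
|u|\le\frac{\pi^2}{\theta}\,|e^u-1|^{1/2}|e^{-u}-1|^{1/2}\quad\text{if }|\operatorname{Im}u|\le2\pi-\theta.\tag{14}
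$$
With $\theta=\pi$, Eqs. (13) and (14) give $|w_{ab}|\le(\pi/4)W^2\sum_{ij}|g^{ij}_{ab}|^2$.

Each of the four configurations has the original distribution. Also $\sum_{ab}|g_{ab}|^2\le\|G\|_{\rm HS}^2$ by Eq. (2), where HS denotes the Hilbert-Schmidt norm. Thus
$$
\|\hat w(z)\|\le\pi W^2\Big\langle\sum_j|\lambda_j-z|^{-2}\Big\rangle .
$$
For $y\ge\eta$ and $|z-E-iy|\le y/2$, condition (4) bounds the right side by $4\pi\kappa A\eta/y$. Cauchy's formula then gives
$$
\|\hat w^{(k)}(z)\|\le CA\eta/y^{k+1}\qquad(0\le k\le5,\ \ |z-E-iy|\le y/4).\tag{15}
$$

*Fourth, bound $w$ from below in the host.* In this step $z=z_0$ and $\sigma=0$, and I write $g=g^{00}$ and $\tilde g=g^{10}$. Put
$$
B=48\kappa^3,\qquad B'=16\kappa^3(1+B\kappa)^2 .
$$
Let $\mathcal R$ consist of the pairs in $\mathcal P$ with $a\ne b$ and
$$
|g_{aa}|,|g_{bb}|\le B\rho,\qquad \operatorname{Im}g_{bb}\ge\rho/B,\qquad|\tilde g_{bb}|\le B'\rho.\tag{16}
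$$

Give a random set of pairs the weight $S^{-1}\langle\sum|g_{ab}|^2\rangle$, the sum running over the set. The Ward identity gives
$$
\sum_a|g_{ab}|^2\le\|G\phi_b\|^2=\operatorname{Im}g_{bb}/\eta .
$$
Together with condition (5), this bounds the discarded weights as follows.

- The diagonal $a=b$ weighs at most $\kappa\rho\eta\le1/4$.
- The pairs with $|g_{bb}|>B\rho$ weigh at most $\kappa/B$, and so do those with $|g_{aa}|>B\rho$.
- The pairs with $\operatorname{Im}g_{bb}<\rho/B$ weigh at most $1/B$.
- The pairs with $|g_{aa}|\le B\rho$ and $|\tilde g_{bb}|>B'\rho$ weigh at most $(1+B\kappa)^2\kappa/B'$. Indeed, Eq. (11) gives $|g_{ab}|\le(1+B\kappa)|\tilde g_{ab}|$ there, and for each pair $\tilde g$ is distributed as $g$.

For a given host and $a\neq b$, condition (3) shows that the mean of $|\delta_a\delta_b|$ is at least $W^2/\kappa^2$. It is always true that $|\delta_a\delta_b|\le W^2$. Therefore
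$$
\Big\langle\sum_{\mathcal R}|\delta_a\delta_b||g_{ab}|^2\Big\rangle\ge A\Big[\frac1{4\kappa^2}-\frac{3\kappa}{B}-\frac{(1+B\kappa)^2\kappa}{B'}\Big]=\frac{A}{8\kappa^2}.\tag{17}
$$

Set $t_{ab}=|\delta_a\delta_b||g_{ab}|^2/(1+B\kappa)^2$. On $\mathcal R$, Eqs. (11) and (13) give
$$
t_{ab}\le|e^{w_{ab}}-1|,\qquad t_{ab}\le|\delta_b||\tilde g_{bb}-g_{bb}|\le\kappa(B+B').
$$
Hence $|w_{ab}|\ge\ln(1+t_{ab})\ge c\,t_{ab}$, and Eq. (17) yields
$$
\|w(z_0,0)\|\ge cA.\tag{18}
$$

On $\mathcal R$ the phase also stays away from $\pm\pi$:
$$
|\operatorname{Im}w_{ab}(z_0,0)|\le\pi-\theta,\qquad\theta=\frac1{B(B+B')}.\tag{19}
$$
If $|\delta_b|B'\rho\le1$, the two arguments in Eq. (12) lie in one quadrant, and the phase is at most $\pi/2$. Otherwise Eq. (16) gives $|\sin\arg(1+\delta_bg_{bb})|\ge\theta$, which also implies Eq. (19).

*Fifth, restore the other substitutions.* Still at $z_0$, let $G'$ be the resolvent after resampling the single element $a$. Then $G'-G=-\delta_aG\phi_a\phi_a^TG'$, so
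$$
\|G'-G\|_{\rm HS}^2=\delta_a^2\,\operatorname{Im}g_{aa}\operatorname{Im}g'_{aa}/\eta^2.\tag{20}
$$

At fixed structure, let $G=\sum_IG_I$ be the orthogonal Hoeffding decomposition over subsets $I$ of the elements [12]. Resampling each element with probability $p$ gives
$$
\langle\|G(v^\sigma)-G(v^0)\|_{\rm HS}^2\rangle=2\sum_I\big[1-(1-p)^{|I|}\big]\langle\|G_I\|_{\rm HS}^2\rangle\le2p\sum_I|I|\,\langle\|G_I\|_{\rm HS}^2\rangle .
$$
The last expression equals $p$ times the sum over $a$ of the mean of Eq. (20). By condition (5),
$$
\langle\|G(v^\sigma)-G(v^0)\|_{\rm HS}^2\rangle\le\kappa\,(p\Gamma/\eta)\,S .
$$

The configurations defining $g^{ij}_{ab}(\sigma)$ and $g^{ij}_{ab}(0)$ are jointly distributed as $(v^\sigma,v^0)$ conditioned on $\sigma_a=\sigma_b=0$. This event has probability at least $1/4$. So for each $ij$,
$$
\sum_{a\ne b}\langle|g^{ij}_{ab}(\sigma)-g^{ij}_{ab}(0)|^2\rangle\le4\kappa\,(p\Gamma/\eta)\,S.\tag{21}
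$$

On $\mathcal R$, Eq. (19) allows the use of Eq. (14) with $u=w_{ab}(\sigma)-w_{ab}(0)$. It gives
$$
|u|\le\frac{\pi^2}{2\theta}\Big(|e^{w_{ab}(\sigma)}-e^{w_{ab}(0)}|+|e^{-w_{ab}(\sigma)}-e^{-w_{ab}(0)}|\Big).
$$
By Eq. (13), each term is at most $W^2$ times the change in a product of two factors $g^{ij}_{ab}$. Change one factor at a time, sum over pairs, and apply Cauchy-Schwarz. The changed factor is controlled by Eq. (21), and the summed mean square of the other is at most $S$. The result is
$$
\|\hat w(z_0)-w(z_0,0)\|\le CA\,(p\Gamma/\eta)^{1/2}.
$$
Choose $p=c_0\min(1,\eta/\Gamma)$, with $c_0\le1/2$ small enough in terms of $\kappa$. Then Eq. (18) gives
$$
\|\hat w(z_0)\|\ge cA.\tag{22}
$$

*Finally, pass to derivatives.* Four integrations by parts, with boundary terms at infinity vanishing by Eq. (15), give
$$
\hat w(z_0)=\frac16\int_0^\infty t^3\,\hat w^{(4)}(z_0+it)\,dt .
$$
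The range $t>T$ contributes at most $CA\eta/T$ in norm. For $T$ a large enough multiple of $\eta$, this is less than half of the bound (22). So there is a nonrandom $z=z_0+it$, with $0\le t\le T$, at which $\|\hat w^{(4)}(z)\|\ge cA/\eta^4$.

Taylor's formula and Eq. (15) with $k=5$ now give
$$
\|\hat w'''(z+\Delta)-\hat w'''(z)\|\ge cA\Delta/\eta^4-CA\Delta^2/\eta^5 .
$$
For $\Delta=c_1\eta$ with $c_1\le1/4$ small enough, the right side is at least a constant times $A/\eta^3$. Equations (9) and (10) then yield
$$
\Sigma_2\ge\frac{c\,p^2A^2}{nn_*}=c\Big(\frac{p\Gamma}{\eta}\Big)^2\frac n{n_*},
$$
which is Eq. (7). ∎

Only mixed second differences entered the proof. The bound therefore survives the subtraction from $\mathcal N$ of any sum $\sum_af_a(v_a)$. It does not come from trivial fluctuations of the composition.

Consider now diffusons, for which $\eta\le\Gamma$ is no real restriction when $W\rho\sim1$. Reference [1] asked whether $\Sigma_2$ is proportional to $N/N_T$, and could not decide from its data. Within the class (2)–(5) the answer is no. By Eq. (8), any bound $\Sigma_2\le CN/N_T$ fails once $N/N_T$ exceeds a constant independent of the sample size. More generally, a law $\Sigma_2\le\chi N$ can hold only for
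$$
N\le(\chi/c)^2N_T^3 .
$$

The same reference suggested $\Sigma_2\sim N^{\alpha\beta}$ for a packet whose radius grows as the power $\alpha$ of time and which fills a set of dimension $\beta$. This is the case $n_*\lesssim\eta^{-\alpha\beta}$, for which Eq. (7) proves $\Sigma_2\gtrsim n\Delta^{\alpha\beta}$. At a given radius, fractal filling can only raise the floor.

Read backwards, the theorem says that spectral rigidity forces transport. If $\Sigma_2\le\chi N$ with $\chi$ independent of $\eta$, then $\rho\eta\,n_*\ge c/\chi$. The packet must then cover a region with at least $c/\chi$ levels within the resolution $\eta$, and $\alpha\ge1/3$.

For weakly scattered modes the theorem also covers windows wider than $\Gamma$. Suppose that the packet moves no faster than a speed $u$, so that $r\le u/\eta$. Then Eq. (7) gives
$$
\Sigma_2\ge c\,\Gamma^2L^3\eta/u^3\qquad(\eta\ge\Gamma),
$$
which is linear in $N$. The floor thus passes from $N^{3/2}$ on the diffusive side to $N$ on the ballistic side.

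The hypotheses can be checked as $\eta\to0$ in one basic model. Take the scalar cubic lattice with pinning springs uniformly distributed over an interval of length $W$. Up to a shift of $E$, this is the Anderson model. Building on Ref. [15], Gao [16, estimate H1 and Proposition 2] states the following. There is an interval of $E$ on which, for every sufficiently small fixed $W$, the infinite lattice satisfies
$$
\langle|G_{00}|^2\rangle\le C,\qquad\langle\operatorname{Im}G_{00}\rangle\ge c,\qquad\eta^2\sum_x|x|^2\langle|G_{0x}|^2\rangle\le C,\tag{23}
$$
uniformly as $\eta\to0$, with constants that may depend on $W$. That preprint describes its proof as awaiting independent verification, and I use it only for this example.

At fixed $\eta$ the resolvent decays exponentially, so the per-site averages in a cube converge to those in Eq. (23) as $L\to\infty$. This gives condition (5) and $r^2\le C/\eta$. For the uniform law $\langle|v_a-t|\rangle\ge W/4$, and Wegner's bound [17], $\langle\operatorname{Im}G_{aa}\rangle\le\pi/W$, gives the rest of conditions (3) and (4). Hence $\kappa$ stays bounded and $n_*\le C\eta^{-3/2}$. Given Eq. (23), it follows that
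$$
\liminf_{L\to\infty}L^{-3}\,\Sigma_2\ \ge\ c\,\Delta^{3/2}\tag{24}
$$
for all sufficiently small $\Delta$, *at fixed disorder*.

The variance in Eq. (24) comes from windows near $E$. Changing one spring changes a count by at most one, so $\operatorname{Var}\mathcal N\le n/2$ by the Efron-Stein inequality [12]. Windows farther than $\eta^{1/3}$ from $E$ thus contribute only $O(n\eta^2)$ to Eq. (6).

Three limitations remain. The constants are far from optimal, so Eq. (8) gives neither the coefficient in Eq. (1) nor a numerical test on a 1000-atom sample. There is no matching upper bound, so a linear law lying above the floor is not excluded. Finally, a mass change in a vector model has rank three. Such disorder may be present in the structure, but the proof uses the randomness of rank-one elements, so it does not cover the ensemble of Ref. [1], in which only the masses vary.

---

[1] J. Fabian, arXiv:cond-mat/0104464 (2001).

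[2] P. B. Allen, J. L. Feldman, J. Fabian, and F. Wooten, Philos. Mag. B **79**, 1715 (1999).

[3] P. B. Allen and J. L. Feldman, Phys. Rev. B **48**, 12581 (1993).

[4] T. Guhr, A. Müller-Groeling, and H. A. Weidenmüller, Phys. Rep. **299**, 189 (1998).

[5] B. L. Altshuler and B. I. Shklovskii, Sov. Phys. JETP **64**, 127 (1986).

[6] N. Argaman, Y. Imry, and U. Smilansky, Phys. Rev. B **47**, 4440 (1993).

[7] J. T. Chalker, I. V. Lerner, and R. A. Smith, Phys. Rev. Lett. **77**, 554 (1996); J. T. Chalker, V. E. Kravtsov, and I. V. Lerner, JETP Lett. **64**, 386 (1996).

[8] A. Altland and Y. Gefen, Phys. Rev. B **51**, 10671 (1995).

[9] L. Erdős and A. Knowles, Commun. Math. Phys. **333**, 1365 (2015); Ann. Henri Poincaré **16**, 709 (2015).

[10] Y. Grinshpon and M. White, arXiv:2010.08972; Z.-Y. Su, arXiv:2611.31241; Y. Grinshpon, arXiv:2204.13565.

[11] A. Klein, Adv. Math. **133**, 163 (1998).

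[12] W. Hoeffding, Ann. Math. Statist. **19**, 293 (1948); B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981).

[13] J. Wehr and M. Aizenman, J. Stat. Phys. **60**, 287 (1990).

[14] I. Benjamini, G. Kalai, and O. Schramm, Publ. Math. IHÉS **90**, 5 (1999).

[15] OpenAI, *Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three*, preprint (2026), github.com/openai/math.

[16] Y. Gao, *Quantum diffusion at fixed weak disorder in the three-dimensional Anderson model*, arXiv:2612.44282.

[17] F. Wegner, Z. Phys. B **44**, 9 (1981).
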